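\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\vw}{v_{\rm w}}

\title{\bf Catalyzed Baryogenesis by Stable Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electroweak-symmetric balls have been proposed as catalysts of baryogenesis, with the conclusion that the same balls cannot survive as dark matter. We show that they can, if they are driven differently. The thermal motion used in the original proposal produces essentially no asymmetry, because plasma fluctuations replace the mean square velocity of a ball by its deviation from equipartition. We drive the catalyst with heat instead. A ball that absorbs a hotter, decoupled species expels a steady wind of plasma through its CP-violating wall. For balls of mass $M$ and radius $R$, the baryon yield then scales as $R^2/M$ rather than $R^2/M^2$. In a Higgs-portal soliton model whose wall we solve analytically, stable balls with $M=3\times10^{26}$~GeV, beyond the reach of existing direct searches, can be all of the dark matter and generate the observed asymmetry. No first-order phase transition, initial asymmetry or ball evaporation is required.
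\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

The Standard Model (SM) explains neither the excess of baryons over antibaryons nor the dark matter (DM). The cosmic microwave background gives $\Omega_Bh^2=0.0224$ and $\Omega_{\rm DM}h^2=0.120$, so that $\Omega_B/\Omega_{\rm DM}\approx0.19$~\cite{Planck}. Generating the baryons requires (i) baryon number violation, (ii) C and CP violation, and (iii) a departure from equilibrium~\cite{Sakharov}. Bai, Berger, Korwar and Orlofsky proposed that compact objects in the plasma can supply all three~\cite{CAB}. Their ``catalyzed baryogenesis'' (CAB) uses electroweak-symmetric (EWS) balls~\cite{PBJ}. Sphalerons stay active inside a ball after they have shut off elsewhere, the wall violates CP, and the thermal motion of the ball is meant to provide condition (iii).

The yield found in Ref.~\cite{CAB} is proportional to $R^2/M^2$, where $M$ and $R$ are the mass and radius of a ball. One power of $1/M$ comes from the number density and the other from the thermal velocity. At the DM abundance, this selects masses around $10^6$~GeV, which direct detection excludes. Ref.~\cite{CAB} therefore concluded that an EWS ball can be the catalyst or the DM, but not both.

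In this paper we remove that restriction. We first show that the driving force has to be changed in any case. A thermalized ball is in equilibrium with the plasma, and the asymmetry due to its motion is canceled by a fluctuation term that is absent when the velocity is prescribed. The ball is a ratchet in a single heat bath, and like the ratchet discussed by Feynman~\cite{Feynman} it needs a second temperature to run.

We supply the second temperature with a species $\chi$ that is hotter than the SM plasma and interacts with it only inside the balls. Each ball turns the $\chi$ radiation that falls on it into SM plasma, which streams out through the wall at a speed independent of $M$. A CP-violating angle that varies across the wall biases the sphalerons in this wind, and the wind carries the resulting baryons into the broken phase. The energy comes from $\chi$, so the ball is not consumed. With one power of $1/M$ gone, the observed asymmetry is reached for balls twenty orders of magnitude heavier than before, which are rare enough to have escaped detection.

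Several ingredients have precedents. Baryogenesis by defects with EWS cores goes back to Refs.~\cite{BDPT,CEMR}. Ref.~\cite{PBDT} argued that the force moving such a defect must have a non-equilibrium origin, and the general equilibrium cancellation~\cite{Weinberg} was recently applied to monopole catalysis~\cite{ADK}. Here we identify the term that enforces it in CAB. The closest precedent for our wind is Nagatani's proposal that Hawking radiation drives plasma through a stationary electroweak wall around a black hole, whose remnant might be DM~\cite{Nagatani}; see also Refs.~\cite{RSS,Klipfel}. Recent work on defects has concentrated on domain walls~\cite{AMW1,AMW2,BLZ,VY}. We use the same type of CP-violating coupling as Refs.~\cite{BLZ,VY}, which originates in Refs.~\cite{DHSS,CKN}. In those scenarios the black holes evaporate and the walls must disappear. To our knowledge, an externally heated catalyst that survives intact as the DM has not been considered before.

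The paper is arranged as follows. Section~\ref{sec:cab} derives the cancellation for thermal motion and the production rate for a heated ball. Section~\ref{sec:abundance} obtains $\Omega_B/\Omega_{\rm DM}$, first for a general ball and then for an explicit soliton. Section~\ref{sec:fate} treats the couplings and decay of $\chi$ and the survival of the balls. We conclude in Sec.~\ref{sec:conclusions}.

\section{Catalyzed baryogenesis by a heated EWS ball}\label{sec:cab}

As in Ref.~\cite{CAB}, we assume that the balls are present after the electroweak crossover and do not specify how they form. We use the following lattice results~\cite{DRT}. The crossover occurs at $T_c\approx160$~GeV, sphalerons freeze out in the broken phase at $T\approx132$~GeV, and their rate per unit volume in the symmetric phase is
\begin{equation}\label{eq:sph}
\Gamma_{\rm sph}\approx8\times10^{-7}\,T^4 .
\end{equation}
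We count only baryons produced below $T_i=130$~GeV. Throughout, $\Hub$ is the Hubble rate, $g_*=100$, $v=246$~GeV, and the Higgs quartic coupling is $\lambda_h=0.129$.

\subsection{Cancellation for thermal motion}\label{sec:nogo}

Ref.~\cite{CAB} computes the CP-odd density $n(x)$ around a ball with a prescribed velocity $\vw$. It finds an average proportional to $\vw^2$ and then sets $\vw^2\sim T/M$. However, a thermalized ball in a plasma with no baryon chemical potential is described by the Gibbs state $\propto e^{-(\hat H-\mu Q)/T}$, where $Q$ is the conserved charge that stabilizes the ball. This state commutes with the Hamiltonian $\hat H$. It therefore has $d\langle B\rangle/dt=0$, even though $\langle\vw^2\rangle\neq0$.

To locate the missing term, we take the one-dimensional diffusion equation of Ref.~\cite{CAB} in the frame of the ball and let the velocity fluctuate:
\begin{align}
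\partial_tn&=\vw\,\partial_xn+D\,\partial_x^2n-\Gamma n+\vw\,\sigma(x)+\nu(x,t)\,,\label{eq:langevin-n}\\
M\dot v_{\rm w}&=-M\gamma\,\vw+F\,.\label{eq:langevin-v}
\end{align}
Here $D$ is the diffusion constant, $\Gamma$ is the chirality damping rate, and $\vw\sigma(x)$ is the CP-violating source of the two walls. The thermal noise is $\nu$, the thermalization rate of the ball is $\gamma$, and $F$ is the force from plasma fluctuations, including those of $n$. We work in the regime of Ref.~\cite{CAB}, namely $\gamma\ll\Gamma$ and $\vw^2\ll\Gamma D$.

Consider an ensemble with $\langle\vw\rangle=0$ and define $C(x)=\langle\vw\,n(x)\rangle$. To second order in the velocity, Eqs.~\eqref{eq:langevin-n} and \eqref{eq:langevin-v} give
\begin{align}
(\partial_t+\Gamma-D\partial_x^2)\,\langle n\rangle&=\partial_xC\,,\\
(\partial_t+\Gamma+\gamma-D\partial_x^2)\,C&=\sigma\,\langle\vw^2\rangle+K\,,\qquad K\equiv\frac{\langle Fn\rangle}{M}+\langle\vw\,\nu\rangle\,.\label{eq:C}
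\end{align}
Both terms in $K$ are of order $1/M$; the second arises only from the correlation of $\nu$ with $F$. At this order they are fixed by the fluctuations of the plasma at temperature $T$ and do not depend on the velocity distribution of the ball. We may therefore evaluate $K$ in the Gibbs state. There $\vw$ is Maxwellian and statistically independent of $n$, so $C=0$ and $\langle\vw^2\rangle=T/M$. Equation~\eqref{eq:C} then requires $K=-\sigma T/M$. For a general ensemble, the quasi-static solution is
\begin{equation}\label{eq:cancel}
\langle n\rangle=\left(\langle\vw^2\rangle-\frac TM\right)\frac1{\Gamma-D\partial_x^2}\,\partial_x\,\frac1{\Gamma-D\partial_x^2}\,\sigma\,.
\end{equation}
Without the subtraction, this is the $\mathcal O(\vw^2)$ term of the solution in Ref.~\cite{CAB}. The subtraction is negligible for a defect pushed by an external force, but for a thermalized ball it removes the whole effect.

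The expansion of the universe leaves a small remainder. Using $\dot T=-\Hub T$ and $\gamma\gg\Hub$,
\begin{equation}
\frac{d\langle\vw^2\rangle}{dt}=-2\gamma\left(\langle\vw^2\rangle-\frac TM\right)-2\Hub\langle\vw^2\rangle
\quad\Rightarrow\quad
\langle\vw^2\rangle-\frac TM=-\frac{\Hub}{2\gamma}\,\frac TM\,.
\end{equation}
At $T=100$~GeV and for a unit CP-violating angle, Ref.~\cite{CAB} has $\gamma\sim9T^4R^2/M$ and a baryon-to-entropy ratio $Y_B=1.9\times10^{-10}f_{\rm DM}\,(R\cdot\GeV)^2(10^8\,\GeV/M)^2$. Here $f_{\rm DM}$ is the ball abundance in units of the DM abundance. Multiplying by $\Hub/2\gamma$ gives
\begin{equation}\label{eq:residual}
|Y_B|\sim10^{-23}\,f_{\rm DM}\left(\frac{10^6\,\GeV}{M}\right),
\end{equation}
independent of $R$. For $M\sim10^6$~GeV and $f_{\rm DM}\sim1$, this is thirteen orders of magnitude below the observed value. Even the largest abundance allowed in Ref.~\cite{CAB} for evaporating balls, $f_{\rm DM}=2\times10^{10}$, falls short for all $M\gtrsim10^5$~GeV.

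\subsection{Out-of-equilibrium condition}\label{sec:wind}

Let $\chi$ be a relativistic species with temperature $T_\chi>T$ and energy density $\rho_\chi=\pi^2g_\chi T_\chi^4/30\equiv\xi\rho_{\rm SM}$. It streams freely between the balls. A fraction $\mathcal A$ of the $\chi$ energy incident on a ball is absorbed in its EWS core, and Sec.~\ref{sec:fate} gives a coupling for which $\mathcal A$ is close to one. Treating the ball as a gray body, the net power it receives is
\begin{equation}
P=\mathcal A\,\pi R_T^2\,\big[\rho_\chi(T_\chi)-\rho_\chi(T)\big]\,,
\end{equation}
where $R_T$ is its radius at temperature $T$.

The plasma carries no appreciable conserved charge, so its pressure depends only on $T$. Sound crosses the ball in much less than a Hubble time and relieves any excess pressure. The absorbed energy therefore produces more plasma at nearly the ambient temperature, and this plasma flows away. In the steady state, conservation of energy and momentum outside the absorbing region gives
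\begin{equation}
4\pi r^2\,\frac{w\,u(r)}{1-u(r)^2}=P\,,\qquad\frac{T(r)}{\sqrt{1-u(r)^2}}=T(\infty)\,,
\end{equation}
where $u(r)$ is the radial velocity and $w=4\rho_{\rm SM}/3$ is the enthalpy density. Up to relative corrections of order $u^2$, the wall is at the ambient temperature and the plasma crosses it with speed
\begin{equation}\label{eq:u}
u=\frac3{16}\,\mathcal A\left(\xi-\frac{g_\chi}{g_*}\right).
\end{equation}
This speed vanishes for $T_\chi=T$, as it must, and contains no factor of $1/M$. Our reference value is $u=0.1$. For a Majorana fermion with $\mathcal A=1$, it corresponds to $\xi=0.55$, or $T_\chi=2.4\,T$.

The pressure of the absorbed radiation raises the temperature deep inside the ball by a fraction of order $u$, which we neglect. We also assume that the wall stays at rest in the wind, and check this for an explicit soliton in Sec.~\ref{sec:benchmark}.

\subsection{Baryon number violation}\label{sec:BNV}

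Let $x$ be the depth below the surface of the EWS core, so that sphalerons are active for $x>0$. We assume that the weak vacuum angle varies with depth,
\begin{equation}\label{eq:theta}
\mathcal L\supset\theta(x)\,q\,,\qquad q=\frac{\alpha_w}{8\pi}\,W^a_{\mu\nu}\widetilde W^{a\mu\nu}\,,\qquad\partial_\mu j_B^\mu=3q\,,
\end{equation}
and give its origin in Sec.~\ref{sec:CPV}. The angle changes over a length $L$ with $(\alpha_wT)^{-1}\ll L\ll R_T$. The wall is then planar and the sphalerons respond locally. Linear response gives~\cite{Moore,DEMY}
\begin{equation}\label{eq:response}
\langle q\rangle=-\frac{\Gamma_{\rm sph}}{2T}\big(\dot\theta+\Sigma\big)\,,\qquad\Sigma=\sum_{\rm gen}(3\mu_Q+\mu_\ell)\,.
\end{equation}
Here $\dot\theta=-u\,\theta'(x)$ is the rate of change seen by a fluid element, and $\mu_Q$ and $\mu_\ell$ are the chemical potentials of the quark and lepton doublets.

Strong sphalerons impose $\sum(2\mu_Q-\mu_u-\mu_d)=0$. The baryon density is then $n_B=(T^2/6)\sum(2\mu_Q+\mu_u+\mu_d)=(2T^2/3)\sum\mu_Q$. The density of lepton doublets is $n_\ell=(T^2/3)\sum\mu_\ell$. Hence
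\begin{equation}\label{eq:cB}
\Sigma=\frac{9n_B+6n_\ell}{2T^2}\equiv\frac{n_B}{c_BT^2}\,.
\end{equation}
Weak sphalerons alone produce $n_\ell=n_B$, which gives $c_B=2/15$. Reactions that drain the lepton doublets, such as the $\tau$ Yukawa interaction, raise $c_B$ toward $2/9$ and reduce the washout. We use the conservative value $2/15$.

In the steady state, Eqs.~\eqref{eq:theta}--\eqref{eq:cB} become
\begin{equation}\label{eq:transport}
-u\,n_B'-D\,n_B''=-\Gamma_B\,\big[n_B-c_BT^2u\,\theta'\big]\,\Theta(x)\,,\qquad\Gamma_B=\frac{3\Gamma_{\rm sph}}{2c_BT^3}\approx9\times10^{-6}\,T\,.
\end{equation}
We have used a single diffusion constant because the result will depend only weakly on it. For $x<0$, the solutions are a constant and $e^{-ux/D}$. Only the constant is bounded, so $n_B(0)=n_{\rm out}$ and $n_B'(0)=0$, where $n_{\rm out}$ is the density in the emerging wind. We now multiply Eq.~\eqref{eq:transport} by $e^{-\kappa x}$ and integrate over $x>0$:
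\begin{equation}
(u+D\kappa)\,n_{\rm out}+(\Gamma_B-u\kappa-D\kappa^2)\int_0^\infty\!dx\,e^{-\kappa x}n_B=\Gamma_B\,c_BT^2u\int_0^\infty\!dx\,e^{-\kappa x}\theta'\,.
\end{equation}
Choosing $\kappa$ to be the positive root of $D\kappa^2+u\kappa=\Gamma_B$ eliminates the unknown profile and leaves
\begin{equation}\label{eq:nout}
n_{\rm out}=c_BT^2u\,\kappa\int_0^\infty\!dx\,e^{-\kappa x}\,\theta'(x)\,,\qquad\kappa=\frac{\Gamma_B}{u}\,\frac{2}{1+\sqrt{1+4D\Gamma_B/u^2}}\,.
\end{equation}
For $u=0.1$, varying $D$ from the quark value $6/T$ to the lepton doublet value $100/T$~\cite{JPT} changes $\kappa$ by less than $8\%$. We therefore set $\kappa^{-1}=u/\Gamma_B\approx10^4/T$. The two limits of Eq.~\eqref{eq:nout} are
\begin{equation}\label{eq:limits}
n_{\rm out}\approx
\begin{cases}
3\,\Gamma_{\rm sph}\,\Delta\theta/(2T)\,,&\kappa L\ll1\,,\\[3pt]
c_B\,T^2\,u\,\theta'(0)\,,&\kappa L\gg1\,,
\end{cases}
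\end{equation}
where $\Delta\theta=\theta(\infty)-\theta(0)$. The first agrees with the density left behind a moving domain wall in Ref.~\cite{BLZ}. The second is the local equilibrium density of spontaneous baryogenesis~\cite{CKN}.

It remains to check that the baryons escape. Outside the ball, the total flux $\dot N_B=4\pi r^2[u(r)\,n_B-D\,\partial_rn_B]$ is constant, with $u(r)=uR_T^2/r^2$. The solution that vanishes at infinity is
\begin{equation}
n_B(r)=\frac{\dot N_B}{4\pi R_T^2u}\left[1-e^{-uR_T^2/(Dr)}\right].
\end{equation}
Evaluating it at $r=R_T$ for $uR_T/D\gg1$, we find that each ball produces baryons at the rate
\begin{equation}\label{eq:rate}
\dot N_B=4\pi R_T^2\,u\,n_{\rm out}\,.
\end{equation}
For an inward flow, the same solution gives a flux suppressed by $e^{-|u|R_T/D}$. This is why $\chi$ must be hotter than the plasma, and not colder.

\subsection{CP violation}\label{sec:CPV}

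Let the ball be made of a complex scalar $\Phi$. The angle in Eq.~\eqref{eq:theta} arises from
\begin{equation}\label{eq:operator}
\mathcal L\supset\frac{|\Phi|^2}{\Lambda_W^2}\,W^a_{\mu\nu}\widetilde W^{a\mu\nu}\,,\qquad\theta=\frac{8\pi}{\alpha_w}\,\frac{|\Phi|^2}{\Lambda_W^2}\,.
\end{equation}
This dimension-six operator takes the place of the top-quark operator in Ref.~\cite{CAB}, and its sign fixes the sign of the asymmetry. It preserves the $U(1)$ symmetry that stabilizes the ball. It is also even under $\Phi\to\Phi^\dagger$, so balls and antiballs both produce baryons, and no dark asymmetry is needed.

Together with a portal coupling $\lambda|\Phi|^2|H|^2$, Eq.~\eqref{eq:operator} induces $|H|^2W\widetilde W$ with a coefficient of order $\lambda/(16\pi^2\Lambda_W^2)$. For the benchmark below, this is about $(10^{14}\,\GeV)^{-2}$. The electron electric dipole moment is sensitive only to scales below about $10^6$~GeV~\cite{JILA,PPR}.

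\section{Abundances of baryons and EWS balls}\label{sec:abundance}

A stable ball contributes its mass $M$ to the DM and $m_pN_B$ to the baryons, where $N_B$ is the total number of baryons it has produced. If the balls are all of the DM,
\begin{equation}\label{eq:ratio}
\frac{\Omega_B}{\Omega_{\rm DM}}=\frac{m_p}{M}\int_{T_f}^{T_i}\frac{dT}{T}\,\frac{4\pi R_T^2\,u\,n_{\rm out}}{\Hub}\,,\qquad\frac{T^2}{\Hub}=\frac{7.35\times10^{17}\,\GeV}{\sqrt{1+\xi}}\,.
\end{equation}
The number density of the balls has dropped out, so later entropy production does not change this ratio. We treat $u$ and $\xi$ as constant between $T_i$ and the final temperature $T_f$, and quote numbers for $\xi=0.55$. If $\mathcal A$ were $1/2$ instead of one, the same $u$ would require $\xi\approx1.1$, which would lower the results by $14\%$.

\subsection{The EWS ball as dark matter}\label{sec:DM}

Consider first a ball of fixed radius, described only by $M$, $R$ and $\Delta\theta$ as in Ref.~\cite{CAB}. For $\kappa L\ll1$ and $T_f\ll T_i$, Eqs.~\eqref{eq:limits} and \eqref{eq:ratio} give
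\begin{align}
\frac{\Omega_B}{\Omega_{\rm DM}}&=6\pi\,\frac{\Gamma_{\rm sph}}{T^4}\,\frac{T^2}{\Hub}\,m_pT_i\,u\,\Delta\theta\,\frac{R^2}{M}\nonumber\\
&\approx0.10\;\Delta\theta\left(\frac u{0.1}\right)\left(\frac{3\times10^{26}\,\GeV}{M}\right)^{1/3}\left(\frac{\lambda_hv^4}{\rho_{\rm in}}\right)^{2/3}.\label{eq:thin}
\end{align}
Here $\rho_{\rm in}=3M/(4\pi R^3)$, and the reference value $\lambda_hv^4=4.7\times10^8\,\GeV^4$ is the density of the soliton constructed below. At this density and for $M=3\times10^{26}$~GeV, the observed ratio requires $\Delta\theta\approx2$. For $\Delta\theta\le2\pi$, it can be reached up to $M\approx10^{28}$~GeV. With the larger density $v^4$ assumed in Ref.~\cite{CAB}, the reference mass requires $\Delta\theta\approx7$.

A ball with $M=3\times10^{26}\,\GeV\approx0.5$~kg and $\rho_{\rm in}=\lambda_hv^4$ has
\begin{equation}
R=5.3\times10^5\,\GeV^{-1}\approx10^{-8}\,{\rm cm}\,,\qquad\frac{\pi R^2}{M}\approx7\times10^{-19}\,{\rm cm^2/g}\,.
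\end{equation}
It has a geometric cross section on nuclei, but it is very rare. For a local DM density of $0.3\,\GeV/{\rm cm}^3$ and a speed of $250$~km/s, the flux is about $8$ per square meter per billion years. Underground DM detectors therefore have no sensitivity. The direct searches that reach the highest masses at this cross section use ancient mica~\cite{PS}, and they run out of exposure at $10^{25}$--$10^{26}$~GeV~\cite{JSL,ABG,Bramante}. The ratio of cross section to mass is also far below the cosmological limits on macroscopic DM~\cite{JSL}.\footnote{We do not impose bounds that assume neutron stars to be metastable~\cite{YZ}.}

\subsection{A Higgs-portal soliton}\label{sec:soliton}

Equation~\eqref{eq:thin} treats the mass, radius and wall profile as independent inputs. We now compute all three from one potential,
\begin{equation}
V=\lambda_h\left(|H|^2-\frac{v^2}2\right)^2+\lambda\,|\Phi|^2|H|^2+\lambda_\Phi|\Phi|^4\,.
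\end{equation}
It admits non-topological solitons~\cite{FLS,Coleman}, which were studied at zero temperature in Ref.~\cite{PBJ}. We trade the two new couplings for
\begin{equation}
m_\Phi^2=\frac{\lambda v^2}2\,,\qquad k=\frac{2\sqrt{\lambda_h\lambda_\Phi}}{\lambda}<1\,,
\end{equation}
and take $\lambda\ll1$ at fixed $k$. In this limit $\Phi$ does not thermalize, and the wall is much thicker than the mean free paths in the plasma. A light singlet thickens the domain walls of Ref.~\cite{AMW1} in the same way.

Write $\Phi=\phi\,e^{-i\omega t}/\sqrt2$ and $|H|^2=h^2/2$. The leading thermal corrections give $\Phi$ a squared mass $\lambda T^2/6$ and replace $v^2$ by $bv^2$, where
\begin{equation}
b=1-T^2/T_c^2\,.
\end{equation}
The gradient energy of $h$ is smaller than that of $\phi$ by a factor of order $\lambda$. The Higgs field therefore follows its local minimum,
\begin{equation}
h^2=bv^2\left(1-\frac{\phi^2}{\phi_*^2}\right)\Theta(\phi_*-\phi)\,,\qquad\phi_*^2=\frac{2\lambda_hbv^2}{\lambda}\,.
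\end{equation}
The EWS core is the region $\phi>\phi_*$. Restoring the symmetry costs a free energy density $\Delta V=\lambda_hb^2v^4/4$.

A planar wall obeys $\phi'^2/2=U(\phi)$. Here $U$ is the thermal potential minus $\omega^2\phi^2/2$, normalized to $U(0)=0$. With $\bar\omega^2=\omega^2-\lambda T^2/6$,
\begin{equation}
U=\Delta V\left[1-\left(1-\frac{\phi^2}{\phi_*^2}\right)^2\Theta(\phi_*-\phi)\right]+\frac{\lambda_\Phi}4\phi^4-\frac{\bar\omega^2}2\phi^2\,.
\end{equation}
The interior value $\phi_0$ of a large ball satisfies $U(\phi_0)=U'(\phi_0)=0$~\cite{Coleman}. These conditions read $\bar\omega^2=\lambda_\Phi\phi_0^2$ and $\lambda_\Phi\phi_0^4=4\Delta V$, so that
\begin{equation}\label{eq:interior}
\phi_0^2=\frac{\phi_*^2}{k}\,,\qquad\omega^2=k\,m_\Phi^2\left(b+\frac{T^2}{3kv^2}\right).
\end{equation}
At $T=0$, the energy density is $\rho_{\rm in}=\omega^2\phi_0^2/2+\lambda_\Phi\phi_0^4/4+\Delta V=\lambda_hv^4$. The energy per unit charge is $\sqrt k\,m_\Phi<m_\Phi$, so the ball is stable. Conservation of the charge $Q=(4\pi/3)R_T^3\,\omega\phi_0^2$ relates the radius at temperature $T$ to the present radius $R$:
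\begin{equation}\label{eq:RT}
R_T^3=R^3\;b^{-1}\left(b+\frac{T^2}{3kv^2}\right)^{-1/2}.
\end{equation}

Inside the core, $U=\Delta V(1-\phi^2/\phi_0^2)^2$, and the wall equation integrates to
\begin{equation}\label{eq:profile}
\phi=\phi_0\tanh\frac{x+x_0}{L}\,,\qquad\tanh^2\frac{x_0}L=k\,,\qquad L=\frac{\phi_0}{\sqrt{2\Delta V}}=\frac1{m_\Phi}\sqrt{\frac2{kb}}\,.
\end{equation}
Let $\theta_0$ be the interior value of the angle at $T=0$. Equation~\eqref{eq:operator} then gives $\theta=\theta_0\,b\tanh^2[(x+x_0)/L]$. At the surface of the core,
\begin{equation}\label{eq:slope}
\theta'(0)=\sqrt2\,k(1-k)\,\theta_0\,m_\Phi\,b^{3/2}\,,\qquad\frac{\theta''(0)}{\theta'(0)}=\frac{1-3k}{\sqrt k\,L}\,.
\end{equation}

For $m_\Phi\lesssim1$~MeV and $T\gtrsim30$~GeV, the wall has $\kappa L\gg1$. Inserting Eqs.~\eqref{eq:limits}, \eqref{eq:RT} and \eqref{eq:slope} into Eq.~\eqref{eq:ratio}, we obtain our main result,
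\begin{equation}\label{eq:main}
\frac{\Omega_B}{\Omega_{\rm DM}}=3\sqrt2\,c_B\,k(1-k)\;\frac{T^2}{\Hub}\;\frac{m_p\,m_\Phi}{\lambda_hv^4R}\;\theta_0\,u^2\,I\,,
\end{equation}
where
\begin{equation}
I=\int_{T_f}^{T_i}\frac{dT}T\;b^{5/6}\left(b+\frac{T^2}{3kv^2}\right)^{-1/3}.
\end{equation}

\subsection{A benchmark}\label{sec:benchmark}

We take $k=1/2$ and $T_f=30$~GeV. The integrand of $I$ equals $0.98$, $0.91$ and $0.50$ at $T=30$, $62$ and $130$~GeV, and Simpson's rule gives $I\approx1.25$. Equation~\eqref{eq:main} becomes
\begin{equation}\label{eq:number}
\frac{\Omega_B}{\Omega_{\rm DM}}\approx0.19\left(\frac{\theta_0}{50}\right)\left(\frac u{0.1}\right)^2\left(\frac{m_\Phi}{1\,\MeV}\right)\left(\frac{3\times10^{26}\,\GeV}{M}\right)^{1/3},
\end{equation}
which matches the observed ratio at the reference values. The corresponding parameters at $T=0$ are
\begin{equation}
\begin{gathered}
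\lambda=3.3\times10^{-11}\,,\qquad\lambda_\Phi=0.48\,\lambda^2\,,\qquad|Q|=4\times10^{29}\,,\\
\phi_0=3.1\times10^7\,\GeV\,,\qquad\Lambda_W=8.4\times10^7\,\GeV\,.
\end{gathered}
\end{equation}
The coupling $\lambda_\Phi$ is well above its radiative correction, which is of order $\lambda^2/8\pi^2$. The coefficient of $W\widetilde W$ inside the ball is $|\Phi|^2/\Lambda_W^2=0.07$. Each ball produces about $6\times10^{25}$ baryons.

Since $\theta'>0$ throughout the wall, Eq.~\eqref{eq:nout} shows that any production below 30~GeV has the same sign. It would only lower the required $\theta_0$. The soliton is bound only for $T<T_c$, so it must form below the crossover. The result is not very sensitive to when this happens: $T_i=80$~GeV gives $I\approx0.9$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Approximation & Small parameter & Largest value\\
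\hline
Planar wall & $L/R_T$ & $4\times10^{-3}$\\
Local sphaleron response & $1/(\alpha_wTL)$ & $5\times10^{-4}$\\
Diffusion across the wall neglected & $D/(uL)$ & $0.02$\\
Thick-wall limit of Eq.~\eqref{eq:nout} & $1/(\kappa L)$ & $0.2$\\
Sharp edge of the sphaleron region & $\delta x/L$ & $0.02$\\
Wall undisturbed by the wind & $u^2\Delta w/\Delta V$ & $0.08$\\
\hline
\end{tabular}
\caption{Small parameters of the benchmark for $30\,\GeV\le T\le130\,\GeV$, with $D=100/T$.}
\label{tab:small}
\end{table}

Table~\ref{tab:small} lists the approximations behind Eq.~\eqref{eq:number}. The last three entries need some explanation.
\begin{itemize}
\item Expanding Eq.~\eqref{eq:nout} with the help of Eq.~\eqref{eq:slope} gives a relative correction $-0.7/(\kappa L)$ to the thick-wall limit. It averages to about $-7\%$ over the temperature range.
\item Just below the crossover, the lattice rate has $d\ln(\Gamma_{\rm sph}/T^4)/dT=0.83\,\GeV^{-1}$~\cite{DRT}. In our thermal potential, this corresponds to $\Gamma_{\rm sph}\propto e^{-28h^2/T^2}$. The rate therefore falls by a factor of $e$ within $\delta x\approx0.025\,L\,T^2/(bv^2)$ of the core.
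\item The enthalpy changes across the wall by $\Delta w\approx|T\,d\Delta V/dT|$, and the wind exerts a pressure $u^2\Delta w$ on the wall. This is a fraction $4u^2(1-b)/b$ of the binding pressure $\Delta V$. Dissipative friction is suppressed by the ratio of the mean free path to $L$.
\end{itemize}
We expect Eq.~\eqref{eq:number} to be accurate to a few tens of percent, with the largest uncertainties coming from $c_B$ and the leading-order thermal potential. An error of this size is absorbed by a proportional change in $\theta_0$.

\section{Fate of the hot species and the EWS balls}\label{sec:fate}

So far $\chi$ has entered only through $u$ and $\xi$. We now give an example and check its cosmology. The rates in this section are order-of-magnitude estimates.

Let $\chi$ be a singlet Majorana fermion of mass $m_\chi$, produced for instance in inflaton decay, with
\begin{equation}
\mathcal L\supset-\left(y_0+\frac{|\Phi|^2}{\Lambda_\chi^2}\right)\bar\ell\,\widetilde H\chi+{\rm h.c.}
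\end{equation}
We choose $\Lambda_\chi=2.2\times10^8$~GeV, $y_0=3\times10^{-9}$ and $m_\chi=20$~GeV. The Yukawa coupling inside a ball is then $y\approx10^{-2}\,b$. The Higgs doublet has a mass below 90~GeV there, and $\chi$ is absorbed by inverse decays and scatterings at a rate $\Gamma_{\rm abs}\sim2\times10^{-3}y^2T$~\cite{BB}. The optical depth $\tau=\Gamma_{\rm abs}R_T$ lies between about $2.5$ and $5.5$ over our temperature range. Averaging over the chords of a uniform sphere gives
\begin{equation}
\mathcal A=1-\frac{1-(1+2\tau)e^{-2\tau}}{2\tau^2}\gtrsim0.9\,.
\end{equation}
Mixing with neutrinos enhances the absorption rate in the outer part of the wall~\cite{GL}, but that layer is thin and its optical depth is only of order $0.1$. The coupling introduces no new CP-violating phase. It drains one flavor of lepton doublet, which tends to raise $c_B$.

The hot bath must last through baryogenesis and disappear before nucleosynthesis. Outside the balls, the mixing angle of $\chi$ with neutrinos is $\vartheta=y_0v/(\sqrt2m_\chi)\approx3\times10^{-8}$, and its interaction rate stays below roughly $0.1\,\Hub$ for $T\ge30$~GeV. Its width is $\Gamma_\chi\sim10\,G_F^2m_\chi^5\vartheta^2/(96\pi^3)\sim10^{-21}$~GeV~\cite{Atre}. It therefore decays within about a millisecond, at $T\sim50$~MeV, and leaves no dark radiation. With a yield $Y_\chi\approx0.055$, the decay increases the entropy by a factor~\cite{KT}
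\begin{equation}
\mathcal S\approx1.8\,g_*^{1/4}\,\frac{m_\chi Y_\chi}{\sqrt{M_{\rm pl}\Gamma_\chi}}\sim30\,,
\end{equation}
with $g_*$ evaluated at the time of decay. This does not affect Eq.~\eqref{eq:ratio}. It does mean that the number density of balls during baryogenesis is $n_{\rm ball}=\mathcal S\,(0.44\,{\rm eV})\,s/M$, where $s$ is the SM entropy density. The fraction of the bath that they absorb between $T_i$ and $T_f$ is
\begin{equation}
\int dt\;\pi R_T^2\,n_{\rm ball}\approx5\times10^{-3}\,\mathcal S\sim0.15\,,
\end{equation}
so it is consistent to treat $\xi$ as constant.

The balls survive this period. The plasma removes their charge at a rate of at most about $10^{-2}\lambda^2T\sim10^{-7}\Hub$. Free $\Phi$ particles come from two sources. Higgs decays, with width $\lambda^2v^2/(16\pi m_h)$, give a freeze-in yield of about $5\times10^{-9}$~\cite{HJMW}. This amounts to $1\%$ of the DM even before dilution. The balls also emit $\Phi$ quanta, at a rate per unit volume of at most about $10^{-2}\lambda^2\phi_0^2T^2$. The rest mass emitted in a Hubble time is then of order $1\%$ of $M$ or less. These two fractions grow as $m_\Phi^5$ and $m_\Phi^3$, which is why we did not take $m_\Phi$ above 1~MeV. Production through Eq.~\eqref{eq:operator} is smaller, provided that the SM plasma was never hotter than several hundred GeV.

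The asymmetry survives as well. Once the wind stops, the balls can destroy only the baryons that diffuse into them. The rate for this is at most $4\pi DR\,n_{\rm ball}\sim10^{-6}\Hub$. At $T=1$~MeV the balls are about 10~cm apart, well within the neutron diffusion length~\cite{AHS}. The baryons are therefore uniform at nucleosynthesis, and the inhomogeneity problem of horizon-sized wall networks~\cite{AMW2,BLZ} does not arise.

\section{Discussion and conclusions}\label{sec:conclusions}

Our scenario has three limitations. First, it needs a hot species in addition to the balls. Second, the mass and abundance of the balls are initial conditions, so Eq.~\eqref{eq:main} accommodates the observed $\Omega_B/\Omega_{\rm DM}$ but does not predict it. We have not shown that a particular formation mechanism gives $M\sim10^{26}$--$10^{27}$~GeV. Third, the explicit soliton has $\theta_0\approx50$. This is within the range of the effective theory, but an ultraviolet completion would need a large anomaly coefficient. Equation~\eqref{eq:thin} shows that $\Delta\theta\approx2$ is enough for a thinner wall, although in the minimal model a thinner wall overproduces free $\Phi$ particles.

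The benchmark gives no observable electric dipole moment or invisible Higgs width, so the best test is a search for the balls themselves. A mica exposure of $1\,{\rm m}^2\times10^9$~yr, of the size considered in Ref.~\cite{mica26}, would have been crossed by a few of them. Whether their tracks can be read out at a radius of $0.1$~nm needs a separate study.

In summary, the thermal motion of an EWS ball cannot drive baryogenesis, because the asymmetry is proportional to $\langle\vw^2\rangle-T/M$. A temperature difference between two sectors can. It sustains a wind through the wall whose speed does not fall with the mass of the ball, and the baryon density in that wind is given by Eq.~\eqref{eq:nout} for any wall profile. In the Higgs-portal model, stable balls of about half a kilogram can then produce the observed baryon asymmetry and remain today as all of the dark matter.

\end{document}
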